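# Breakdown of the binary collision assumption in the dilute limit of the Vicsek model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Ihle indicate that collisions in the Vicsek model are not binary near the flocking threshold, but they leave the limit of vanishing density open. This limit is treated here rigorously, for the unmodified model at any fixed time step and uniformly in the particle number. Molecular chaos, homogeneity and disorder are not assumed. Let $M$ be the rescaled density and $\eta$ the noise. If a finite fraction of the particles flies freely for a finite fraction of the persistence time, then the fraction engaged in an $n$-particle interaction is at least $c_n(M/\eta^2)^{n-1}$, for every $n$. On the threshold scale $\eta^2\propto M$ these bounds do not vanish with the density. If such flights are absent, a finite fraction of the particles takes part in three-particle encounters that are instantaneous on the kinetic time scale. Hence no sequence of stationary states on this scale satisfies the binary collision assumption. The ratio of the binary escape time to the mean free time at the mean-field threshold is also calculated. For small time step and density it tends to $1.016$.

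## 1 Introduction

Continuum theories of active matter are often derived from a kinetic equation, and the small parameter that justifies this equation is usually the density. For the Vicsek model (VM) [1], the best-known example is the Boltzmann equation of Bertin, Droz and Grégoire [2]. It describes free flights that are interrupted by short collisions of two particles. However, the density cannot be lowered on its own if one wants to stay near the onset of collective motion. Mean-field theory [3] and simulations [4,5] give a threshold noise $\eta_C\propto\sqrt M$, and at weak noise two aligned particles separate very slowly.

Ihle [6] identified this as a threat to any Boltzmann approach. He measured the duration of a binary collision and found it close to the time between collisions. In simulations of 6000 particles with $M\ge0.01$, at least 42% of the particles had two or more neighbors. The behavior for $M\to0$ was left undecided; see also the debate in Ref. [7]. Three questions remain: (i) does the failure persist for $M\to0$ and $N\to\infty$, or is it a slow crossover? (ii) Can it be repaired by including collisions up to some finite order? (iii) Does a large but fixed time step remove it?

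Numerical studies have found strong correlations in related models [8] and in the VM, where correlations of up to seven particles were needed to reproduce the distribution of the number of neighbors [9]. Analytical work has produced closures beyond mean field [10], a scattering theory for particles that align at a finite rate [11], and rate equations for clusters [12]. The rigorous derivations of Ref. [13] concern the mean-field limit, where the number of neighbors diverges. To my knowledge, none of these works decides the three questions. The obstacle is that the stationary state is unknown. An estimate based on the lifetime of a pair supposes that partners arrive uncorrelated, which is part of the picture under test.

In this paper I derive inequalities that require no knowledge of the state. Only the noise acting during a few persistence times is used. Theorem 1 shows that free flights force collisions of every order. Theorem 2 shows that the binary collision assumption fails whether or not there are free flights. Both hold at every fixed time step.

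## 2 Vicsek model

### 2.1 Definition

There are $N$ particles in a periodic square of side $L$, with $\rho=N/L^2$ and $M=\pi R^2\rho$. Time is measured in steps $\tau$ and length in units of $v_0\tau$, so the interaction radius $R$ equals the parameter $\varepsilon$ of Ref. [6]. With $\mathbf e(\theta)=(\cos\theta,\sin\theta)$, the dynamics is

$$
\mathbf x_i(t)=\mathbf x_i(t-1)+\mathbf e(\theta_i(t-1)),\qquad \theta_i(t)=\Phi_i(t)+\xi_i(t),
$$

$$
\Phi_i(t)=\arg\sum_{j:\,|\mathbf x_j(t)-\mathbf x_i(t)|\le R}\mathbf e(\theta_j(t-1)).\tag{1}
$$

The $\xi_i(t)$ are independent, with uniform density $w$ on $[-\eta/2,\eta/2]$. If the sum vanishes, set $\Phi_i(t)=\theta_i(t-1)$. This has probability zero once the noise has acted.

Two distinct particles within distance $R$ are *neighbors*, or *in contact*. A *clique* is a set of mutual neighbors. The *ghost* of a particle is the trajectory with the same initial state and the same noise, but without interactions. For a given initial configuration the ghosts are independent. A particle coincides with its ghost until it first has a neighbor.

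### 2.2 Time scales and observables

Let $\sigma^2=\eta^2/12$ be the noise variance. The persistence time and the mean free time of an ordinary gas [6] are

$$
T=\frac1{\sigma^2},\qquad \tau_{coll}=\frac{\pi R}{2\sqrt2\,M}.\tag{2}
$$

Their ratio is constant along every line $\eta^2=KM$. The mean-field threshold at low density corresponds to $K=48(2/\pi-1/2)$ [6].

Three observables are needed.

- $p_n(t)$ is the expected fraction of particles with exactly $n-1$ neighbors, as in Ref. [6]. An ideal gas has $p_n=e^{-M}M^{n-1}/(n-1)!$.
- $q(\delta)$ is the expected fraction of particles that are *free up to* $\delta T$, meaning that they have no neighbor at any of the times $1,\dots,\delta T$.
- $B(\delta)$ counts non-binary collisions at time resolution $\delta T$. For a window $[t,t+\delta T]$, link two particles if they are in contact at some time in it. Then $B(\delta)$ is the expected fraction of particles that lie in a connected group of three or more, for at least one window inside $[1,T]$.

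Repeated encounters of the same pair do not contribute to $B$. In an ordinary dilute gas, collisions are instantaneous and isolated on the scale $\tau_{coll}$, and $B$ is of order $\delta$. For $\eta^2=KM$, I take the binary collision assumption to be the weaker statement

$$
\lim_{\delta\to0}\ \limsup_{M\to0}B(\delta)=0.\tag{3}
$$

Throughout, $R>0$ is fixed, and $\eta$ is taken small after all auxiliary parameters have been chosen. Positive constants $c,C$ may depend on $R$ and on the indicated parameters, but never on $\eta$, $N$, $L$ or the state. Times such as $\delta T$ are rounded to integers.

## 3 Few-particle dynamics

In this section the particles move in the plane.

### 3.1 One particle

Write $\mathbf X=\mathbf x/T$ and $z=(\mathbf X,\theta)$, with the Euclidean distance and the volume $d^2X\,d\theta$. Regard $z$ as a rigid motion of the plane. For given noise, free flight multiplies $z$ from the right by a fixed rigid motion, and therefore preserves volume. Let $g_t(z_0,z)$ be the transition density of a ghost.

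**Lemma 1.** *(a) For $aT\le t\le2T$ one has $g_t\le C(a)$.*

*(b) For each $0<h\le1/4$ there are $\omega\in(0,h/2]$, independent of $\eta$, and a point $z_*$ such that $g_t(z_0,z)\ge1/40$ whenever $|z_0|$, $|z-z_*|$ and $|t/T-h|$ are at most $\omega$.*

The proof uses Fourier bounds, as do the local limit theorems for random isometries [14]. Here the bounds must be uniform as the noise vanishes.

*Proof.* Fix a wave vector $\mathbf k$ conjugate to $\mathbf X$, measure angles from $\mathbf k$, and put $\kappa=k/T$. The Fourier transform of $g_t$ is the $t$-th power of the kernel $H(\theta,\theta')=e^{i\kappa\cos\theta}w(\theta'-\theta)$. The norm $\|H\|=\sup_\theta\int|H|\,d\theta'$ is submultiplicative, and $\|H\|=1$.

Let $S_t=\xi_1+\dots+\xi_t$. Reversing the order of $\xi_1,\dots,\xi_b$ preserves their law and the final angle. Averaging the phase factor over the two orders gives

$$
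\int|H^b(\theta,\theta')|\,d\theta'\le \mathbb E|\cos\Psi_b|,\qquad
\Psi_b=\kappa\sin\Big(\theta+\frac{S_b}2\Big)\sum_{t=1}^{b-1}\sin\Big(S_t-\frac{S_b}2\Big).\tag{4}
$$

The variables $S_b$ and $\sum_t(S_t-S_b/2)=\sum_j(\frac{b+1}2-j)\xi_j$ have variances $\sigma^2b$ and $\sigma^2(b^3-b)/12$. Their densities are log-concave, and hence bounded by the inverse standard deviation. Replacing the sines in the sum by their arguments causes a mean absolute error of at most $C\sigma^3b^{5/2}$. For $2\le b\le c'T$ with $c'$ small, it follows that with probability at least $1/2$,

$$
cU_b\le|\Psi_b|\le C_1U_b,\qquad U_b=\kappa\sigma b^{3/2}\big(|\sin\theta|+\sigma\sqrt b\big),
$$

where $C_1\ge1$. Note that $U_{b+1}\le3U_b$ and $U_b\ge k(b/T)^2$.

Let $k$ exceed a large constant. If $U_2\le1/(3C_1)$, take the first $b\ge2$ with $U_b\ge1/(3C_1)$. Then $b\le2+Tk^{-1/2}\le c'T$, and $c\le|\Psi_b|\le1$ with probability at least $1/2$.

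If instead $U_2>1/(3C_1)$, take $b=2$. Given $S_2$, the variable $(\xi_1-\xi_2)/2$ is uniform on an interval of length $\eta-|S_2|$. So with probability at least $1/2$, the conditional law of $\Psi_2$ fills an interval of length at least $c$, with a density that varies by at most a factor of two.

In both cases $\mathbb E|\cos\Psi_b|\le1-c$. Further steps cannot increase the integral in Eq. (4), so $\|H^b\|\le1-c$ for all $b\ge2+Tk^{-1/2}$. For $t\ge aT/3$ this gives

$$
\|H^t\|\le C\exp\big[-c(a)\min(k^{1/2},T)\big].
$$

For $k\le T^3$ the minimum is at least $k^{1/3}$. For $k>T^3$, van der Corput's bound $|\int_Je^{i\kappa\cos\phi}d\phi|\le C\kappa^{-1/2}$, valid for any arc $J$, gives $\|H^2\|\le CTk^{-1/2}\le Ck^{-1/6}$. Hence $\|H^t\|\le C(a)(1+k)^{-4}$ for all $k$.

Now split $t\ge aT$ into two halves. On the second half use $|H^j|\le w^{*j}\le C(a)$. This gives the pointwise bound $|H^t|\le C(a)(1+k)^{-4}$. By Fourier inversion, $g_t$ and $\nabla_{\mathbf X}g_t$ are bounded, which proves (a).

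During the last $j=\beta T$ steps, $\mathbf X$ moves by at most $\beta$. The gradient bound therefore implies $g_t=g_{t-j}*w^{*j}+O(\beta)$, with convolution in the angle. Since $w^{*j}$ is unimodal on the line, a shift by $\phi$ changes it by at most $C|\phi|/\sqrt\beta$ in $L^1$. Adding $j'$ steps thus changes it by at most $C\sqrt{j'/j}$. As $\beta$ is arbitrary, $g_t(0,z)$ is equicontinuous in $(t/T,z)$ near $t/T=h$.

The density $g_{hT}(0,\cdot)$ is supported in a volume smaller than 20, so it exceeds $1/20$ at some point $z_*$. Equicontinuity and the identity $g_t(z_0,z)=g_t(0,z_0^{-1}z)$ give (b). ∎

### 3.2 Two particles

For an isolated pair let $\mathbf r_t=\mathbf x_1(t)-\mathbf x_2(t)$ and $\mathbf u_t=\mathbf r_t-\mathbf r_{t-1}$. Let $o_t=1$ if $r_t>R$, and $o_t=0$ otherwise. Put $\mu=\mathbb E\cos\xi$ and $\gamma=1-\mu^2=\sigma^2+O(\sigma^4)$. Averaging over the noise at time $t$, with the past fixed, gives exactly

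$$
\mathbb E_t\,\mathbf u_{t+1}=\mu\,o_t\mathbf u_t,\qquad \mathbb E_t\,u_{t+1}^2=2\gamma+\mu^2o_tu_t^2.\tag{5}
$$

During contact, $r_t^2-2\gamma t$ is therefore a martingale, and the relative steps are no longer than $\eta$. By optional stopping, the mean escape time from an entry point $\mathbf r$ satisfies

$$
\frac{R^2-r^2}{2\gamma}\le\tau_0(\mathbf r)\le\frac{(R+\eta)^2-r^2}{2\gamma}.\tag{6}
$$

This makes the random-walk estimate of Ref. [5] precise.

A pair leaves with almost parallel velocities and may return many times. The next lemma shows that it nevertheless has a finite chance to part for a long time.

**Lemma 2.** *There are $\delta_0\le1/4$, $c_0$ and $C_0$, depending only on $R$, with the following property. From any state, an isolated pair has probability at least $c_0$ to be out of contact for $\delta_0T$ consecutive steps within the next $C_0T$ steps.*

*Proof.* I use a radial multiplier of the kind introduced by Morawetz [15]. Let $\mathbf n_t=o_t\mathbf r_t/r_t$ and $J_t=(\mathbf n_{t+1}-\mathbf n_t)\cdot\mathbf u_{t+1}$. Convexity of $(r-R)_+$ gives $J_t\ge0$. By Eq. (5), the mean increment of $\mathbf n_t\cdot\mathbf u_t$ is $\mathbb EJ_t-(1-\mu)\mathbb E\,\mathbf n_t\cdot\mathbf u_t$. With $\Sigma=\sum_{t=1}^s\mathbb Eu_t$, it follows that

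$$
\sum_{t=1}^s\mathbb EJ_t\le4+\gamma\Sigma.\tag{7}
$$

If a step crosses the circle, in either direction, denote its endpoints by "in" and "out". Then

$$
J_t=\frac{r_{out}^2-r_{in}^2+u_{t+1}^2}{2r_{out}},\qquad r_{out}\le R+2 .
$$

Let $V_t=o_tu_t^2+\min(r_t^2,R^2)$. Inspection of the four values of $(o_t,o_{t+1})$ shows that

$$
V_{t+1}-V_t+2(R+2)J_t\ \ge\ o_t(u_{t+1}^2-u_t^2)+(1-o_t)(r_{t+1}^2-r_t^2).
$$

By Eq. (5) and $u_t\le2$, the right side has conditional mean at least $2\gamma(1-u_t)$. Sum over $t$, and use Eq. (7) and $0\le V\le R^2+4$:

$$
(2R+6)\gamma\Sigma\ge2\gamma s-(R^2+8R+20).
$$

For $s=C_0T$ with $C_0$ large, this gives $\Sigma/s\ge1/(2R+6)$.

Every contact erases the difference of the headings. If there was a contact in the $\delta_0T$ steps before $t$, then $u_t$ is bounded by the largest absolute backward partial sum of $\xi_1-\xi_2$ over these steps. By Doob's inequality, this maximum has mean at most $3\sqrt{\delta_0}$. If $P$ is the probability in the lemma, we obtain

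$$
\Sigma/s\le2\delta_0/C_0+3\sqrt{\delta_0}+2P .
$$

Choosing $\delta_0$ small completes the proof. ∎

### 3.3 Assembling a clique

**Lemma 3.** *Fix $n\ge2$, $h\le1/4$ and $d>0$, and take $\omega$ from Lemma 1. Let $n$ isolated particles start with $|z_i|\le\omega$ and $|\mathbf X_i-\mathbf X_j|\ge d$ for $i\ne j$. They form a clique at time $2hT$ with probability at least $c(n,h,d)\,T^{-(n-1)}$.*

*Proof.* **Steering a clique.** Suppose $m$ particles are treated as mutual neighbors regardless of their distances. They then share one angle $\Phi$. The increments of $\Phi$ and of $\mathbf x_i-\mathbf x_j$ have mean zero, and equal

$$
\frac1m\sum_l\xi_l+O(\sigma^3)\qquad\text{and}\qquad(\xi_i-\xi_j)\,\mathbf e_\perp(\Phi)+O(\sigma^2),
$$

where $\mathbf e_\perp(\Phi)=\mathbf e(\Phi+\pi/2)$.

Consider a Markov chain with vanishing jumps whose drift and covariance converge uniformly to those of a stochastic differential equation with Lipschitz coefficients. Its path converges in law to the solution of that equation [16]. On the time scale $T$, the limit here is

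$$
d\Phi=\frac1m\sum_l dW_l,\qquad d(\mathbf x_i-\mathbf x_j)=\mathbf e_\perp(\Phi)\,d(W_i-W_j),
$$

with independent Brownian motions $W_l$. The differences $W_i-W_j$ are independent of $\Phi$, so the displacements are Gaussian given $\Phi$. By the Cameron–Martin theorem, they follow the path produced by constant drifts of these differences, within any tolerance, with positive probability. This yields:

> **(S)** Fix a duration $\beta T$, a tolerance, and numbers $D_i$. With probability bounded below as $\eta\to0$, the angle $\Phi$ stays within the tolerance of its initial value $\psi$, and each change of $\mathbf x_i-\mathbf x_j$ stays within the tolerance of $(t/\beta T)(D_i-D_j)\,\mathbf e_\perp(\psi)$.

The bound is independent of the initial positions and of $\psi$. It applies to the true dynamics whenever the prescribed motion keeps all distances at most $R$.

**Induction.** Let $t_0=hT$, and choose axes in which $z_*$ has angle zero. I claim the following for every $m\le n$ and every small $\zeta>0$. There are a number $\beta\in(0,\zeta]$, independent of $\eta$, and a deterministic time $t_m\in[t_0,t_0+\zeta T]$ such that, with probability at least $cT^{-(m-1)}$, the isolated system $1,\dots,m$ satisfies

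$$
|\mathbf x_i-\mathbf x_j|\le\zeta,\qquad|z_i-z_*|\le\zeta\qquad\text{throughout }[t_m,t_m+\beta T].\tag{8}
$$

For $m=1$ this follows from Lemma 1(b) and Kolmogorov's maximal inequality.

To pass from $m$ to $m+1$, choose $a$ much smaller than $\min(\zeta,\omega,R)/(1+R)$. Use the claim for $m$ with tolerance $\zeta'=a/100$. Fix $t\in[t_m+\beta T/2,t_m+\beta T]$, and condition on a history of the $m$ particles that satisfies Eq. (8), with $\zeta'$, on $[t_m,t]$.

Let $E_t$ be the event that the independent ghost of particle $m+1$ obeys

$$
|\theta_{m+1}(t)-a|\le\zeta',\qquad \big|\mathbf x_{m+1}(t)-\mathbf x_1(t)+(R+a/2)\,\mathbf e_\perp(0)\big|\le\zeta' .
$$

This target has volume $v=2\pi\zeta'^3/T^2$, so $\mathbb P(E_t)\ge v/40$. On $E_t$, all vectors $\mathbf x_{m+1}-\mathbf x_i$ at time $t+1$ lie within $a/10$ of $-(R-a/2)\,\mathbf e_\perp(0)$. The newcomer thus becomes a neighbor of all $m$ particles at once.

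Earlier contacts must be excluded. Take $\alpha\le\beta/2$.

- Suppose the newcomer's heading stayed within $a/4$ of its final value during the last $\alpha T$ steps. Then its transverse gap to each of the $m$ particles decreased monotonically to a value above $R$, and there was no contact in this period. Condition on the noise of these steps and apply Lemma 1(a) at time $t-\alpha T$. The probability of $E_t$ together with a larger change of heading is then at most $C(h)\,v\,\alpha/a^2$. Choose $\alpha$ to make this less than $v/160$.
- No contact is possible before time $dT/3$. Afterwards each step has contact probability at most $C(n,d)/T^2$. By the Markov property at $t-\alpha T$, the probability of $E_t$ together with a contact up to that time is at most $C(n,\alpha,d)\,v/T$.

Hence $E_t$ occurs, with first contact at $t+1$, with probability at least $v/80$. For different $t$ these events are disjoint. On each of them the true system of $m+1$ particles follows the trajectories just described. Summing over the $\beta T/2$ values of $t$ gives a total probability of at least $cT^{-m}$.

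Now apply (S) for a time $aT$, with tolerance $a/10$, $D_{m+1}=R-a/2$ and all other $D_i=0$. The common angle satisfies $|\psi|\le2a$. The prescribed segment for $\mathbf x_{m+1}-\mathbf x_i$ thus starts at length at most $R-2a/5$ and ends at length at most $a/10+2aR$. By convexity of the disk, the particles remain a clique.

Apply (S) again, with all $D_i=0$, for a time $3aT$. This gives Eq. (8) for $m+1$ particles on $[t_0+2aT,t_0+3aT]$ and completes the induction. For $m=n$, a last use of (S) with $D_i=0$ preserves the clique until time $2hT$. ∎

## 4 Multi-particle collisions in the full system

Lemma 3 concerns particles that are left alone. In the full system the other particles may be arbitrarily correlated with them. The following result overcomes this.

**Theorem 1.** *Fix $R$, $n\ge2$, $\delta\in(0,1]$ and $q_0>0$. There are $c_n>0$, $\eta_0>0$ and $h\in(0,1/4]$ with the following property. Let $\eta\le\eta_0$, $M\ge\eta^3$ and $L\ge100\,T$. Every initial distribution with $q(\delta)\ge q_0$ satisfies*

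$$
p_n(t_*)\ \ge\ c_n\Big(\frac M{\eta^2}\Big)^{n-1},\qquad t_*=(\delta+2h)T.\tag{9}
$$

*In particular, this bounds $p_n$ in every stationary state with $q(\delta)\ge q_0$.*

Put $s=\delta T$. With probability at least $q_0/2$, the initial configuration has a conditional free fraction of at least $q_0/2$. After renaming $q_0$, it therefore suffices to treat a deterministic initial configuration.

### 4.1 Crowded regions

The first step is to show that the free particles cannot be concentrated in regions of very high density.

**Lemma 4.** *For each $q'>0$ there is $\Lambda=\Lambda(\delta,q')$ with the following property. Of any set of at least $\Lambda T$ particles that start in a square of side $2T$, an expected fraction less than $q'$ is free up to time $s$.*

*Proof.* By splitting the set, we may assume that its size $m$ lies between $\Lambda T$ and $3\Lambda T$, with $\Lambda\ge1$. Let $F_t$ be the subset that is free up to $t$, and suppose that $\mathbb E|F_s|\ge q'm$.

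Consider a time slice $(t,t+\beta T]$ inside $[s/2,s]$. Count the triples $(i,j,t')$ such that $i\ne j$ belong to $F_t$, the time $t'$ lies in the second half of the slice, and the two ghosts are in contact at $t'$.

Partition the accessible region into at most $CT^2$ boxes of diameter at most $R$. Given the history up to $t$, let $\pi_i(b)$ be the probability that ghost $i$ lies in box $b$ at time $t'$. The Cauchy–Schwarz inequality and Lemma 1(a) give

$$
\sum_b\ \sum_{i\ne j\in F_t}\pi_i(b)\pi_j(b)\ \ge\ \frac{|F_t|^2}{CT^2}-\frac{C(\beta)\,m}{T^2}.
$$

Since $m\ge T$, the second term is negligible after taking expectations. The expected number of triples is at least $cq'^2Z$, where $Z=\beta m^2/T$ and $c$ depends only on $R$.

Three kinds of triples are now discarded. To bound their number, drop the condition $i,j\in F_t$. The ghosts are independent, and have density at most $C(\delta)$ throughout $[s/2,s]$. The expected numbers are at most:

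- $C(\delta)\,\alpha Z$ for triples whose headings at time $t$ differ by less than $\alpha$;
- $C(\delta)\,(\beta/\alpha^2)Z$ for those in which either heading changes by more than $\alpha/10$ during the slice;
- $C(\delta)\,\Lambda\beta Z$ for those in which either ghost touches a third ghost of the set during the slice.

Choose $\alpha$ small, and then $\beta=\beta_0/\Lambda$ with $\beta_0$ small, so that at least $cq'^2Z/2$ triples remain on average. Both $\alpha$ and $\beta_0$ are independent of $\Lambda$.

The remaining pairs $\{i,j\}$ are mutually disjoint. Each is counted at most $C/\alpha$ times, because its relative velocity keeps a component of at least $c\alpha$ along a fixed direction. At least one member of each pair ceases to be free during the slice, since otherwise both would coincide with their ghosts and be in contact. Therefore

$$
\mathbb E|F_t|-\mathbb E|F_{t+\beta T}|\ \ge\ c\,\alpha q'^2\beta_0\,m .
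$$

For large $\Lambda$ there are at least $\delta\Lambda/(3\beta_0)$ disjoint slices. The total loss then exceeds $m$, which is impossible. ∎

### 4.2 Deriving the lower bound

**Selection of cells.** Tile the system with equal square cells of side between $T$ and $2T$. Let $m$ be the initial number of particles in a cell, and $\hat m$ the number in the block of $11\times11$ cells centered on it. Only particles from this block can meet those of the cell by time $t_*\le2T$.

Call a cell *good* if

1. an expected fraction of at least $q_0/5$ of its particles is free up to $s$,
2. $m\ge q_0\rho T^2/5$,
3. $\hat m\le\Lambda'T$, where $\Lambda'=605\,\Lambda/q_0$ and $\Lambda=\Lambda(\delta,q_0/5)$.

Cells that violate the first condition contain on average at most $q_0N/5$ free particles. The same holds for the second condition. A cell that satisfies the first condition has $m<\Lambda T$ by Lemma 4, and at most $121N/(\Lambda'T)$ cells violate the third. Such cells account for at most another $q_0N/5$ particles. The good cells therefore contain at least $2q_0N/5$ particles.

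Fix a good cell, and let $F$ be the set of its particles that are free up to $s$. Since $M\ge\eta^3$, we have $m\ge c/\eta\to\infty$.

**A weighted count.** Leave $h$ open for now. Take $\omega=\omega(h)$ from Lemma 1 and put $d=\omega\sqrt h$. Let $\chi(z_1,\dots,z_n)$ be the indicator that $|z_i-z_1|\le\omega$ for all $i$, and $|\mathbf X_i-\mathbf X_j|\ge d$ for all $i\ne j$.

For each ordered $n$-tuple $I$ of distinct particles of the cell, define a *detached process*, driven by the same noise as the true one. The members of $I$ move as ghosts up to time $s$, and as an isolated $n$-particle VM afterwards. The other $N-n$ particles evolve without $I$.

Let $z_I$ be the ghost states at time $s$. Let $G_I$ be the event that the detached tuple is a clique at time $t_*$, and $P(z_I)$ its probability given $z_I$. Define

$$
Y_I=\frac{\chi(z_I)\,\mathbf 1_{G_I}}{P(z_I)},
$$

with $Y_I=0$ if $\chi=0$. Lemma 3 and Euclidean invariance give

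$$
Y_I\le C(n,h)\,T^{n-1},\qquad \mathbb E[\,Y_I\mid\text{history up to }s\,]=\chi(z_I).\tag{10}
$$

The division by $P$ removes the small and unknown assembly probability from the comparison that follows.

Let $A_I$ be the event that, in the detached process, a member of $I$ touches a particle outside $I$ during $(s,t_*]$. If $I\subset F$ and $A_I$ does not occur, induction over the time steps shows that the true and detached processes coincide up to $t_*$. In that case $G_I$ implies that $I$ is a clique of the true system, with no further neighbors.

**Gain.** Partition the accessible values of $z$ into at most $C\omega^{-3}$ boxes of diameter at most $\omega$. A box holding $l$ members of $F$ at time $s$ contains at least $(l-n)_+^n$ tuples. Apply Jensen's inequality, with $\mathbb E|F|\ge q_0m/5$ and $m\to\infty$. The expected number of tuples of $F$ that share a box is at least $c\,m^n\omega^{3(n-1)}$.

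The joint density of $z_I$ is at most $C(\delta)^n$. Hence the expected number of these tuples with two positions $\mathbf X$ closer than $d$ is at most $Cm^n\omega^{3(n-1)}(d/\omega)^2$. With Eq. (10),

$$
\mathbb E\sum_{I\subset F}Y_I\ \ge\ (c-Ch)\,m^n\omega^{3(n-1)}.\tag{11}
$$

**Loss.** In the detached process, the other $N-n$ trajectories are independent of the noise of $I$. Fix these trajectories. Fix also the noise of $I$ after time $s$, and the headings and relative positions of $I$ at time $s$.

The only remaining variable is a common translation of the tuple, and $Y_I$ does not depend on it. The translations that produce a contact with a particle from the block lie in a union of at most $n\hat m\cdot2hT$ disks of radius $R/T$. Their total area is at most $2\pi nR^2\Lambda'h$.

Bound the density of $z_I$ by $C(\delta)^n$ and integrate over the translation. Averaging over the later noise then turns $Y_I$ into $\chi$, whose integral over headings and relative positions is at most $C\omega^{3(n-1)}$. Thus

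$$
\mathbb E\sum_IY_I\mathbf 1_{A_I}\ \le\ Ch\,m^n\omega^{3(n-1)}.\tag{12}
$$

**Conclusion.** The constants $c,C$ in Eqs. (11) and (12) depend on $R,n,\delta,q_0$, but not on $h$. Fix $h$ so small that the two terms proportional to $h$ remove at most half of the gain. Subtract Eq. (12) from Eq. (11), and use the upper bound on $Y_I$ in Eq. (10).

Each clique is counted at most $n!$ times. The expected number of isolated $n$-cliques formed by particles of the cell is therefore at least

$$
c\,m^nT^{-(n-1)}\ \ge\ c'\,m\,(\rho T)^{n-1}.
$$

Every member of such a clique has exactly $n-1$ neighbors. Summing over the good cells and inserting $\rho T=12M/(\pi R^2\eta^2)$ proves Theorem 1. ∎

### 4.3 Sharpness of the power law

Start from independent uniform positions and headings, with $M\ge\eta^3$ and $4eTM\le1$. The ghost of a particle is uniformly distributed, and independent of the motion of the others in its absence. Hence $q(1)\ge1-TM\ge1/2$, and Theorem 1 applies.

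An upper bound follows from the tree counting used for dynamical clusters of hard spheres [17]. Link all particles that have been in contact by time $t$. For a component of size $k$, record the $k-1$ contacts that merged previously separate components, breaking ties in a fixed order. They form a tree with a time on each edge.

Before two components merge, their internal motions do not depend on their relative position. For fixed initial headings and noise, each edge thus confines one relative translation to a disk of radius $R$. A given particle lies in a component of size $k$ with probability at most

$$
\binom{N-1}{k-1}k^{k-2}\Big(\frac{\pi R^2t}{L^2}\Big)^{k-1}\le(etM)^{k-1}.
$$

Summing over $k\ge n$ gives $p_n(t_*)\le2(2eTM)^{n-1}$. The power of $M/\eta^2$ in Eq. (9) therefore cannot be improved.

## 5 Stationary states and the binary collision assumption

Theorem 1 assumes that there are free flights, as every Boltzmann description does. Lemma 2 allows this assumption to be removed.

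**Theorem 2.** *Fix $R$ and $K$. Consider any sequence of stationary states with $\eta^2=KM\to0$ and $L/T\to\infty$. One of the following holds.*

*(a) For some $\delta>0$, $\limsup q(\delta)>0$. Then, along a subsequence, $\liminf p_n>0$ for every $n\ge2$.*

*(b) For every $\delta>0$, $q(\delta)\to0$. Then $\liminf B(\delta)\ge c$ for all $\delta\in(0,\delta_0]$, where $c>0$ depends only on $R$.*

*In both cases the binary collision assumption, Eq. (3), is false.*

The condition on $L$ says that the system is large compared with the mean free path. It is equivalent to $NM\to\infty$, and it allows the thermodynamic limit to be taken first.

*Proof.* In case (a), apply Theorem 1 along a subsequence on which $q(\delta)$ is bounded below. Since $B(\delta')\ge p_3$ for every small $\delta'$, Eq. (3) fails.

For case (b), fix $\delta\le\delta_0$ and follow a particle $i$. Either it is free up to $\delta T$, or it acquires a first neighbor $j$ by that time. In the latter case, compare $i$ and $j$ from then on with an isolated pair driven by the same noise. By Lemma 2, this pair has probability at least $c_0$ to complete a run of $\delta T$ steps without contact within $C_0T$ steps.

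Suppose it does, and consider the time up to the end of the first such run. If no third particle touches $i$ or $j$ in this time, the true pair follows the isolated one, and $i$ makes a free flight of length $\delta T$. Otherwise, the first contact with a third particle comes at most $\delta T$ steps after a contact between $i$ and $j$. Then $i$ belongs to a connected group of at least three particles within one window.

Thus, with probability at least $c_0$, particle $i$ has a free flight of length $\delta T$ or a non-binary collision during $[1,(C_0+1)T]$.

Divide this interval into at most $C/\delta$ blocks of length $\delta T/3$. Every such flight contains a complete block. Similarly, there are at most $C$ fixed, overlapping intervals of length $T$ such that every window lies in one of them. Averaging over $i$ and using stationarity gives

$$
B(\delta)+\frac{q(\delta/3)}{\delta}\ \ge\ c,\tag{13}
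$$

with $c$ depending only on $R$. In case (b) the second term tends to zero. ∎

No ergodicity is needed to apply these results to a simulation. The average of the distribution over a run of length $t_{run}$ is stationary on the times used here, up to an error $O(T/t_{run})$ in total variation. Both theorems therefore hold for long-time averages from any initial condition.

## 6 Comparison to earlier work

### 6.1 The measured escape time

In Ref. [6] the escape time was averaged over uncorrelated pairs that have just come into contact. This average can be evaluated from Eq. (6) for small time step, that is for $R\gg1$.

Take a chord of half-length $l$ parallel to the relative velocity $\mathbf u$. At distance $y$ from its entry point, $R^2-r^2=y(2l-y)$. New contacts fill the range $0<y<\min(u,2l)$. After integration over the chords, this region has area $2Ru+O(1)$, and the integral of $R^2-r^2$ over it is $\pi R^2u^2/2+O(R)$.

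Isotropic headings have $\langle u\rangle=4/\pi$ and $\langle u^2\rangle=2$. Hence $\langle R^2-r^2\rangle=\pi^2R/8+O(1)$. Restoring units,

$$
\tau_0=\frac{3\pi^2}{4}\,\frac{R}{v_0\eta^2}\,\Big[1+O(\eta)+O\Big(\frac{v_0\tau}R\Big)\Big].\tag{14}
$$

At the mean-field threshold, Eqs. (2) and (14) give

$$
\frac{\tau_0}{\tau_{coll}}\ \longrightarrow\ \frac{\sqrt2\,\pi^2}{16\,(4-\pi)}\approx1.016 .\tag{15}
$$

This explains both observations of Ref. [6]: the scaling $\tau_0\sim M^{-1}$, and the near coincidence of the two times.

### 6.2 Discussion

(1) The parameter that controls multi-particle collisions is $M/\eta^2$ rather than $M$. Equation (9) exceeds the ideal-gas value by a factor of order $\eta^{-2(n-1)}$. On the threshold scale, a theory that has free flights of order $\tau_{coll}$ and omits all interactions beyond some order misdescribes a nonvanishing fraction of the particles. This suggests that an exact dilute theory must treat clusters as species of their own, in the spirit of Ref. [12].

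(2) The results cover the discrete-time regime $v_0\tau\gg R$ as well. They do not contradict the phase space approach [3,6], which relies on the limit $R/(v_0\tau)\to0$, because the constants $c_n$ depend on this ratio. They show that lowering the density cannot replace that limit. There is also no conflict with Ref. [11], where particles align gradually. The proofs here use the complete alignment of a clique in a single step.

(3) Several points remain open. The constants $c_n$ are not evaluated, and the proof does not predict the measured value of 42%. The scaling $\eta_C^2\propto M$ is taken from Refs. [3–5]. The theorems hold on every line $\eta^2=KM$, wherever the transition lies. Finally, I expect case (a) of Theorem 2 to be the one realized in the disordered phase, but I have not excluded case (b). In case (b) the three-particle encounters are only shown to occur within a vanishing fraction of $\tau_{coll}$, not within a single step. That case would also violate Boltzmann's picture of free flights.

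## 7 Summary

The dilute limit of the Vicsek model was analyzed on the scale $\eta^2\propto M$ of the flocking threshold, without any closure approximation. Free flights on the kinetic time scale imply $p_n\ge c_n(M/\eta^2)^{n-1}$ for all $n$, uniformly in the system size and for arbitrary correlations. Without such flights, a finite fraction of the particles undergoes three-particle encounters at arbitrarily fine kinetic resolution. The failure of the binary collision assumption, observed numerically in Ref. [6] for $M\ge0.01$, therefore persists as $M\to0$, in ordered and disordered stationary states and at every fixed time step.
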